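\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\On}{\mathrm{Ord}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ran}{ran}
\newcommand{\Set}[2]{\{#1\mid #2\}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}

\title[Rank-Berkeley cardinals and infinite exponents]{Rank-Berkeley cardinals, atomic filters, and\\ partition relations with infinite exponents}
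\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in $\ZF$ that if there is a rank-Berkeley cardinal, and in particular if there is a Reinhardt cardinal, then for every sufficiently large regular cardinal $\delta$ the filter on $[\delta]^\omega$ generated by the sets $[C]^\omega$, with $C$ $\omega$-closed and unbounded, is atomic. This answers a question of Goldberg.

The answer comes from a canonical partition theorem. If $\alpha$ is below a rank-Berkeley cardinal, $X$ is any set, and $\delta$ is a large enough regular cardinal, then there is one small partition of $[\delta]^\alpha$ through which every colouring with values in $X$ factors on an $\omega$-closed unbounded set. We also obtain a weaker partition relation for arbitrary exponents. No choice principle is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

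\section{Introduction}

\subsection{Background}
A theorem of Erd\H{o}s and Rado \cite{ER52} shows that the Axiom of Choice rules out Ramsey theory with infinite exponents: for every infinite cardinal $\delta$, some colouring of $[\delta]^\omega$ with two colours has no infinite homogeneous set.\footnote{For a set $C$ of ordinals, $[C]^\alpha$ is the set of strictly increasing functions from $\alpha$ to $C$.} Erd\H{o}s and Hajnal \cite{EH66} later constructed colourings of $[\delta]^\omega$ with $\delta$ colours that take every value on every subset of full size. These are the colourings with which Kunen \cite{Ku71} refuted the existence of a non-trivial elementary embedding $j:V\to V$. A universe of $\ZF$ that admits such an embedding must therefore satisfy some partition relation with infinite exponent, and one would like to know which.

The model for such questions is the Axiom of Determinacy. Under it, $\omega_1\to(\omega_1)^{\omega_1}$ holds by a theorem of Martin, and Kleinberg \cite{Kl70} showed how relations of this kind turn closed unbounded filters into measures (see \cite[\S28]{Kan}).

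The strongest large cardinal axioms are known to produce the measures. Woodin \cite{Wo11} proved that under I0 the club filter on $\lambda^+$ in $L(V_{\lambda+1})$ is made up of ultrafilters. Among the large cardinals beyond choice of \cite{BKW19}, a \emph{Reinhardt cardinal} is the critical point of a non-trivial elementary embedding $j:V\to V$. Its existence has the following first-order consequence.

\begin{definition}[see \cite{Go22,GS24}]\label{def:RB}
An infinite cardinal $\lambda$ is \emph{rank-Berkeley} if for all ordinals $\beta<\lambda<\zeta$ there is an elementary embedding $j:V_\zeta\to V_\zeta$ with $\beta<\crit(j)<\lambda$.\footnote{It is sometimes also required that $\lambda$ be the supremum of the critical sequence of $j$. We do not need this.}
\end{definition}

Schlutzenberg and Woodin observed that the supremum of the critical sequence of any non-trivial $j:V\to V$ is rank-Berkeley (see \cite{Go22}). Goldberg \cite{Go24} proved in $\ZF$ that a rank-Berkeley cardinal yields a proper class of regular cardinals, and that on all sufficiently large ones the club filter is highly complete and atomic.

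Less is known about the partition relations themselves. The available results are of J\'onsson type, meaning that one colour can be omitted. A recent example is the dichotomy of Duncan, Goldberg and Karagila \cite{DGK26}, one of whose alternatives is that all sufficiently large regular cardinals are $\omega$-J\'onsson.

\subsection{Goldberg's question}
Let $F$ be a filter. A set is \emph{$F$-positive} if it meets every member of $F$. A positive set is an \emph{atom} if it does not contain two disjoint positive sets, so that $F$ restricted to it is an ultrafilter. The filter is \emph{atomic} if every positive set contains an atom.

Let $F_\delta$ be the filter on $[\delta]^\omega$ generated by the sets $[C]^\omega$, where $C$ is $\omega$-closed and unbounded in $\delta$. If $F_\delta$ is an ultrafilter and $\delta$ is regular, then $\delta\to(\delta)^\omega$. A rank-Berkeley cardinal cannot imply this much, because a single Cohen real destroys it (see \S\ref{rem:Cohen}). Goldberg proposed atomicity as the appropriate substitute.

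\begin{question}[{Goldberg \cite[Question 5.1]{Go24}}]\label{Q}
Assume there is a rank-Berkeley cardinal. Is there a regular cardinal $\delta$ such that $F_\delta$ is atomic?
\end{question}

Woodin's proof of Kunen's theorem adapts to show that there is no long well-ordered sequence of disjoint $F_\delta$-positive sets. With enough dependent choice, Ulam's splitting argument then finds atoms. Goldberg removed the use of choice for filters on ordinals, where every partition is well-orderable. As he points out, his methods do not appear to reach a set such as $[\delta]^\omega$, which cannot be well-ordered.

\subsection{Summary of results}
We answer Question \ref{Q} affirmatively. All theorems are proved in $\ZF$.

\begin{theoremletter}\label{thmA}
Suppose that there is a rank-Berkeley cardinal. Then $F_\delta$ is atomic for every sufficiently large regular cardinal $\delta$.
\end{theoremletter}

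This is a special case of a canonical partition theorem, which allows longer exponents, other cofinalities, and an arbitrary set of colours. For a regular cardinal $\gamma$, let $S_\gamma$ be the class of ordinals of cofinality $\gamma$, and write $[C]^\alpha_\gamma$ for $[C\cap S_\gamma]^\alpha$.

\begin{theoremletter}\label{thmB}
Suppose that $\lambda$ is rank-Berkeley, $0<\alpha<\lambda$, $\gamma$ is regular, and $X$ is a set. For every sufficiently large regular cardinal $\delta$, there are a set $Z$ and a function $\tau:[\delta]^\alpha\to Z$ with the following properties:
\begin{enumerate}
\item There is no surjection from $Z$ onto $\lambda$.
\item For every $f:[\delta]^\alpha\to X$ there is a club $C\subseteq\delta$ such that, for all $s,t\in[C]^\alpha_\gamma$, if $\tau(s)=\tau(t)$ then $f(s)=f(t)$.
\end{enumerate}
\end{theoremletter}

Thus the only obstruction to $\delta\to(\delta)^\alpha_X$ is one colouring $\tau$ with few colours. If there is a proper class of rank-Berkeley cardinals, then Theorem \ref{thmB} applies to every exponent. From a single one we still obtain a relation of Rowbottom type for all exponents.

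\begin{theoremletter}\label{thmC}
Suppose that there is a rank-Berkeley cardinal. For every ordinal $\alpha>0$ there is an ordinal $\vartheta$ with the following property. Let $\gamma$ be regular and let $\mu$ be an ordinal. If $\delta$ is a sufficiently large regular cardinal, then for every $f:[\delta]^\alpha\to\mu$ there is a club $C\subseteq\delta$ such that $f\big[[C]^\alpha_\gamma\big]$ has order type less than $\vartheta$.
\end{theoremletter}

The proof of Theorem \ref{thmB} has two new ingredients. The first is a way of using one embedding at two cardinals. An embedding that fixes $\delta$ acts trivially on $\mathcal P([\delta]^\alpha)$ modulo the filter. An embedding that moves $\delta$ far enough lets us intersect the images of all its clubs. Given a proper class of counterexamples, we find two that share a suitable invariant, and an embedding that fixes one and moves the other. In \S\ref{sec:complete} this shows that the filter is complete with respect to index sets that need not be well-orderable.

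The second ingredient, in \S\ref{sec:main}, is that positive sets of sequences reflect to ordinals of bounded cofinality. Together with the atoms on the ordinals, which we treat in \S\ref{sec:ordinals}, this bounds the size of the quotient algebra independently of $\delta$. Its cardinality can then serve as the shared invariant.

The results we need about regular cardinals and about the club filter on ordinals are due to Goldberg \cite{Go24}. We indicate them as they occur, and include proofs in the form we use.

\section{Embeddings and Club Filters}\label{sec:tools}

We work in $\ZF$, and \emph{$\lambda$ denotes a fixed rank-Berkeley cardinal}. Regular cardinals are infinite. A statement holds \emph{for all sufficiently large regular $\delta$} if the regular cardinals at which it fails form a set.

For a non-empty set $X$, let $\Theta(X)$ be the least non-zero ordinal that is not a surjective image of $X$. A well-ordered set that is the image of a subset of $X$ has order type less than $\Theta(X)$. A family of pairwise disjoint non-empty sets of ordinals is always well-ordered by comparing least elements.

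\begin{definition}
Let $\gamma$ be regular, let $\alpha>0$, and let $\delta>\max(\gamma,\alpha)$ be regular.
\begin{enumerate}
\item A set $A\subseteq[\delta]^\alpha$ is \emph{null} if it is disjoint from $[C]^\alpha_\gamma$ for some club $C\subseteq\delta$. Otherwise it is \emph{positive}.
\item $\BB^{\gamma,\alpha}_\delta$ is the quotient of $\mathcal P([\delta]^\alpha)$ by the null sets, and $[A]$ is the class of $A$.
\item An \emph{atomic partition} is a family of pairwise disjoint atoms whose union has null complement.
\end{enumerate}
\end{definition}

We write $\BB_\delta$ when $\gamma$ and $\alpha$ are understood. Since $C\cap S_\gamma$ is unbounded in $\delta$ for each club $C$, the null sets form a proper ideal. We identify $[\delta]^1$ with $\delta$, so that for $\alpha=1$ a set is positive exactly when its intersection with $S_\gamma$ is stationary.

For $\gamma=\alpha=\omega$ the dual filter is $F_\delta$. Indeed, if $C$ is club then $C\cap S_\omega$ is $\omega$-closed and unbounded, and every $\omega$-closed unbounded set contains its limit points of cofinality $\omega$.

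All our embeddings have the form $j:V_\zeta\to V_\zeta$ with $\zeta$ a limit ordinal, and $V_\zeta$ computes the notions above correctly for $\delta<\zeta$. We will use the following fact often. If $j(\gamma)=\gamma$, then $j[\gamma]$ is cofinal in $\gamma$, and hence
\begin{equation}\label{eq:cont}
j(\xi)=\sup j[\xi]\qquad\text{for all }\xi\in S_\gamma\cap\zeta .
\end{equation}

\subsection{Fixing a cardinal}

\begin{lemma}\label{lem:OD}
If $x$ is ordinal definable and $\beta<\lambda$, then there are a limit ordinal $\zeta$ with $x\in V_\zeta$ and an elementary embedding $j:V_\zeta\to V_\zeta$ such that $\beta<\crit(j)<\lambda$ and $j(x)=x$.
\end{lemma}

\begin{proof}
Let $x$ be definable in $V_{\xi_0}$ from ordinals $\xi_1,\dots,\xi_n$, where $\xi_0>\lambda$. Let $\xi\geq\xi_0$ be the position of $\langle\xi_0,\dots,\xi_n\rangle$ in G\"odel's well-ordering of $\On^{n+1}$, and put $\zeta=\xi+\omega$. The ordinal $\xi$ is definable in $V_\zeta$ without parameters, since it differs from the largest limit ordinal by a natural number. Therefore each $\xi_i$, and then $x$, is definable there as well. Any embedding of $V_\zeta$ given by Definition \ref{def:RB} is as required.
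\end{proof}

The next lemma is the argument behind Woodin's proof of Kunen's theorem (see \cite[\S23]{Kan}).

\begin{lemma}\label{lem:fix}
Suppose that $j:V_\zeta\to V_\zeta$ is non-trivial and elementary, and fixes the regular cardinals $\gamma<\delta$. Then $C_j=\Set{\xi<\delta}{j[\xi]\subseteq\xi}$ is club, and $j$ fixes every element of $C_j\cap S_\gamma$. If moreover $0<\alpha<\min(\crit(j),\delta)$, then:
\begin{enumerate}
\item $j(s)=s$ for all $s\in[C_j]^\alpha_\gamma$.
\item $j(y)=y$ for all $y\in\BB^{\gamma,\alpha}_\delta$.
\item $\Theta(\BB^{\gamma,\alpha}_\delta)\leq\crit(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $C_j$ is club because $j$ maps the uncountable regular cardinal $\delta$ into itself. Its elements of cofinality $\gamma$ are fixed by \eqref{eq:cont}. If $\alpha<\crit(j)$, then $j(s)=j\circ s$ for every $\alpha$-sequence $s$, which gives (1). Hence $A$ and $j(A)$ agree on $[C_j]^\alpha_\gamma$ for every $A\subseteq[\delta]^\alpha$, which gives (2).

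For (3), let $\kappa=\crit(j)$ and let $g:\BB_\delta\to\kappa$. By (2), $j(g)(y)=j(g(y))<\kappa$ for all $y\in\BB_\delta$. So $j(g)$ is not onto $j(\kappa)$, and $g$ is not onto $\kappa$.
\end{proof}

Combining the two lemmas, we obtain:

\begin{corollary}\label{cor:sat}
If $0<\alpha<\lambda$, $\gamma$ is regular, and $\delta>\max(\gamma,\alpha)$ is regular, then $\Theta(\BB^{\gamma,\alpha}_\delta)<\lambda$.\qed
\end{corollary}

\subsection{Moving a cardinal}
Below, classes are definable from ordinal parameters, and lemmas about classes are schemata. The following lemma is a form of the Vop\v{e}nka-type argument by which Goldberg \cite{Go24} obtains almost supercompact cardinals. For us it is important that the embedding also fixes the least element of the class.

\begin{lemma}\label{lem:move}
Let $\DD$ be a proper class of ordinals, let $h:\On\to\On$ be a class function, let $x$ be ordinal definable, and let $\beta<\lambda$. Then there are a limit ordinal $\zeta$, an elementary embedding $j:V_\zeta\to V_\zeta$, and $\delta_0,\delta_1\in\DD$ with $\delta_1+\omega<\zeta$, such that:
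\begin{enumerate}
\item $\beta<\crit(j)<\lambda$, and $j$ fixes $x$, $\lambda$ and $\min\DD$.
\item $j(\delta_0)=\delta_1>\max\big(h(\delta_0),\Theta(V_{\delta_0+\omega})\big)$.
\item If $\delta_0$ is uncountable and regular, then there is a club $C^*\subseteq\delta_1$ such that $C^*\subseteq j(C)$ for every club $C\subseteq\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\iota<\lambda$, let $d_\iota$ be the least element of $\DD$ that is greater than $h(d_{\iota'})$ and $\Theta(V_{d_{\iota'}+\omega})$ for all $\iota'<\iota$. The sequence $d=\seq{d_\iota}{\iota<\lambda}$ is ordinal definable. By Lemma \ref{lem:OD}, there is $j:V_\zeta\to V_\zeta$ that fixes $\langle x,d\rangle$ and has critical point $\kappa$ between $\beta$ and $\lambda$. Then $j$ fixes $\lambda$ and $d_0=\min\DD$. Clause (2) holds for $\delta_0=d_\kappa$ and $\delta_1=d_{j(\kappa)}$, and $\delta_1+\omega<d_{j(\kappa)+1}<\zeta$.

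For (3), let $C^*$ be the intersection of the sets $j(C)$ for $C$ club in $\delta_0$. It is closed. For $\xi<\delta_1$, the set of ordinals $\min(j(C)\setminus(\xi+1))$ has order type less than $\Theta(V_{\delta_0+\omega})$. As $\delta_1$ is regular, its supremum $g(\xi)$ is less than $\delta_1$. Then $\sup_{n<\omega}g^n(\xi)$ is an element of $C^*$ above $\xi$.
\end{proof}

The function $h$ lets us assume that $\delta_1$ has any property, definable from $\delta_0$ and fixed ordinals, that holds of all sufficiently large regular cardinals. We usually apply the lemma after thinning out $\DD$ as follows.

\begin{lemma}\label{lem:pigeon}
Let $\DD$ be a proper class of ordinals, and let $t$ be a class function from $\DD$ into a set. Then $t$ is constant on a proper subclass of the form $\Set{\delta\in\DD}{t(\delta)=t(\delta')}$ with $\delta'\in\DD$. In particular, this proper class is definable from ordinals.
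\end{lemma}

\begin{proof}
Otherwise every fibre of $t$ is bounded, and then $\DD$ is bounded by Replacement.
\end{proof}

As a first application, we check that our theorems are not vacuous.

\begin{proposition}[Goldberg \cite{Go24}]\label{prop:regular}
There is a proper class of regular cardinals.
\end{proposition}

\begin{proof}
If not, then by Lemma \ref{lem:pigeon} there are $\gamma$ and a proper class $\DD$ of infinite cardinals $\delta$ with $\cof(\delta^+)=\gamma$. Apply Lemma \ref{lem:move} with $x=\gamma$. By \eqref{eq:cont}, $j[\delta_0^+]$ is cofinal in $\delta_1^+$. So every ordinal below $\delta_1^+$ has the form $j(f)(\xi)$, where $\xi<\delta_1$ and $f$ maps $\delta_0$ onto an ordinal.

Such functions $f$ are coded by prewellorderings of $\delta_0$. Hence, for each fixed $\xi$, the ordinals $j(f)(\xi)$ form a set of order type less than $\Theta(V_{\delta_0+\omega})<\delta_1$. This gives a surjection from $\delta_1\times\delta_1$ onto $\delta_1^+$, which is impossible.
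\end{proof}

\section{Completeness}\label{sec:complete}

\subsection{Well-ordered unions}
For the club filter, the following is due to Goldberg \cite{Go24}. Usuba \cite{Us21} obtained such completeness from L\"owenheim--Skolem cardinals.

\begin{proposition}\label{prop:wo}
Let $\mu$ and $\alpha>0$ be ordinals and let $\gamma$ be regular. The following hold for all sufficiently large regular $\delta$:
\begin{enumerate}
\item The union of any $\mu$-sequence of non-stationary subsets of $\delta$ is non-stationary.
\item The union of any $\mu$-sequence of null subsets of $[\delta]^\alpha$ is null.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (2). The proof of (1) is the same, with $C$ in place of $[C]^\alpha_\gamma$.

Suppose that $\mu$ is least such that the exceptions form a proper class $\DD$. Then $\mu$ is a limit ordinal. After removing an initial segment of $\DD$, we may assume that at every $\delta\in\DD$ unions of null sets of length less than $\mu$ are null.

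Apply Lemma \ref{lem:move} with $x=\langle\mu,\gamma,\alpha\rangle$. Since $\delta_0\in\DD$, there is an increasing sequence $\seq{N_\iota}{\iota<\mu}$ of null subsets of $[\delta_0]^\alpha$ whose union $N$ is positive. As $j[\mu]$ is cofinal in $j(\mu)=\mu$, we have $j(N)=\bigcup_{\iota<\mu}j(N_\iota)$. Each $j(N_\iota)$ is disjoint from $[j(C)]^\alpha_\gamma$ for some club $C\subseteq\delta_0$, and hence from $[C^*]^\alpha_\gamma$. So $j(N)$ is null, contrary to elementarity.
\end{proof}

\subsection{Arbitrary index sets}
For a general index set $X$, the last argument controls only the indices in $j[X]$. The remaining indices can be handled at a cardinal that $j$ fixes. The next proof passes this information from one cardinal to the other.

\begin{theorem}\label{thm:complete}
Let $0<\alpha<\lambda$, let $\gamma$ be regular, and let $X$ be a set. For all sufficiently large regular $\delta$ and all $f:[\delta]^\alpha\to X$, the union of the null fibres of $f$ is null.
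\end{theorem}

\begin{proof}
We may assume that $X=V_\eta$. For a partial function $f$ from $[\delta]^\alpha$ to $X$, let
\[
I_f=\Set{B\subseteq X}{f^{-1}[B]\text{ is null in }[\delta]^\alpha}.
\]
Let $t(\delta)$ be the set of all these $I_f$. Then $t(\delta)\subseteq\mathcal P(\mathcal P(X))$.

Suppose that the exceptions above $\max(\eta,\gamma,\alpha)$ form a proper class $\DD$. By Lemma \ref{lem:pigeon}, we may assume that $t$ is constant on $\DD$. Apply Lemma \ref{lem:move} with $x=\langle\eta,\gamma\rangle$ and $\beta=\alpha$, and let $\delta_*=\min\DD$.

Since $\delta_0\in\DD$, there is a partial function $f$ from $[\delta_0]^\alpha$ to $X$ whose domain is positive and whose fibres are all null. Since $t(\delta_*)=t(\delta_0)$, there is a partial function $f_*$ from $[\delta_*]^\alpha$ to $X$ with $I_{f_*}=I_f$. By elementarity,
\begin{equation}\label{eq:ideal}
I_{j(f_*)}=I_{j(f)},
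\end{equation}
where the left side is computed at $\delta_*$ and the right side at $\delta_1$.

\begin{claim*}
$j[X]\in I_{j(f)}$ and $X\setminus j[X]\in I_{j(f_*)}$.
\end{claim*}

\begin{proof}[Proof of the Claim]
The preimage of $j[X]$ under $j(f)$ is $\bigcup_{z\in X}j(f^{-1}\{z\})$. Each $f^{-1}\{z\}$ is null, so this union is disjoint from $[C^*]^\alpha_\gamma$.

For the second part, let $C_j\subseteq\delta_*$ be the club of Lemma \ref{lem:fix}. If $s\in[C_j]^\alpha_\gamma$ is in the domain of $j(f_*)$, then $s=j(s)$. So $s$ is in the domain of $f_*$, and $j(f_*)(s)=j(f_*(s))\in j[X]$.
\end{proof}

The claim and \eqref{eq:ideal} give $X\in I_{j(f)}$. Thus $j(f)$ has null domain, contrary to elementarity.
\end{proof}

\section{Atoms on the Ordinals}\label{sec:ordinals}

In this section an atom is a stationary set that does not contain two disjoint stationary sets. We need Goldberg's atomicity theorem in a form that is uniform over a bounded set of cofinalities.

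\subsection{One cofinality}

\begin{proposition}[Goldberg \cite{Go24}]\label{prop:one}
Let $\nu$ be regular. For all sufficiently large regular $\delta$, the set $\delta\cap S_\nu$ is the union of a non-stationary set and a family of pairwise disjoint atoms.
\end{proposition}

\begin{proof}
For uncountable regular $\delta$, let $c(\delta)$ be the least length of a sequence of non-stationary subsets of $\delta$ whose union is stationary.

Suppose that the exceptions above $\nu$ form a proper class $\DD$. By Corollary \ref{cor:sat} and Lemma \ref{lem:pigeon}, we may assume that $\Theta(\BB^{\nu,1}_\delta)$ has the same value $\mu<\lambda$ for all $\delta\in\DD$. Apply Lemma \ref{lem:move} with $x=\nu$ and $\beta=\mu$. By Proposition \ref{prop:wo}, we can arrange that $c(\delta_1)>\Theta(V_{\delta_0+\omega})$.

For an ultrafilter $U$ on $\delta_0$, let
\[
T_U=\Set{\xi\in\delta_1\cap S_\nu}{\xi\in j(A)\text{ for all }A\in U}.
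\]
The non-empty sets $T_U$ partition $\delta_1\cap S_\nu$, and this partition has order type less than $\Theta(V_{\delta_0+\omega})$. So the union of its non-stationary pieces is non-stationary.

Let $\UU$ be the set of those $U$ for which $T_U$ is stationary. If $A\subseteq\delta_0\cap S_\nu$ is stationary, then $j(A)$ is a stationary union of pieces, and so $A$ belongs to some $U\in\UU$. Moreover, $\UU$ is well-orderable in an order type less than $\mu<\crit(j)$, so $j(\UU)=j[\UU]$. By elementarity,
\begin{equation}\label{eq:cover}
\text{every stationary subset of $\delta_1\cap S_\nu$ belongs to $j(U)$ for some $U\in\UU$.}
\end{equation}

\begin{claim*}
If $U\in\UU$, then $T_U\in j(U)$.
\end{claim*}

\begin{proof}[Proof of the Claim]
We first show that every function $f$ from $\delta_0$ into an ordinal less than $c(\delta_0)$ has a fibre in $U$. Let $J$ be the set of $\iota$ for which $f^{-1}\{\iota\}\cap S_\nu$ is stationary. The order type of $J$ is less than $\mu$, so $j(J)=j[J]$. There is a club $C\subseteq\delta_0$ with $f[C\cap S_\nu]\subseteq J$. Pick $\xi\in T_U\cap j(C)$. Then $j(f)(\xi)=j(\iota)$ for some $\iota\in J$, and hence $f^{-1}\{\iota\}\in U$.

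By elementarity, every function from $\delta_1$ into an ordinal less than $c(\delta_1)$ has a fibre in $j(U)$. Since $\delta_1\cap S_\nu\in j(U)$, some piece $T_{U'}$ belongs to $j(U)$. For $A\in U$, the set $j(A)$ meets $T_{U'}$, so $A\in U'$. Hence $U'=U$.
\end{proof}

Let $U\in\UU$. By \eqref{eq:cover} and the claim, every stationary subset of $T_U$ belongs to $j(U)$. So $T_U$ is an atom. The sets $T_U$ for $U\in\UU$ now contradict $\delta_1\in\DD$.
\end{proof}

\subsection{Boundedly many cofinalities}
Call $\sigma:\delta\to\lambda$ \emph{$\eta$-good} if, for all regular $\nu<\eta$ and all $\iota<\lambda$, the set $S_\nu\cap\sigma^{-1}\{\iota\}$ is either non-stationary or an atom. To obtain such a function we have to choose a partition for each $\nu<\eta$. The following proof is modelled on Goldberg's wellordered collection lemma \cite{Go24}.

\begin{proposition}\label{prop:good}
For every ordinal $\eta$, all sufficiently large regular $\delta$ carry an $\eta$-good function.
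\end{proposition}

\begin{proof}
A family of atoms as in Proposition \ref{prop:one} has order type less than $\lambda$, by Corollary \ref{cor:sat}. It therefore determines an \emph{index function} from $\delta\cap S_\nu$ to $\lambda$, which sends the elements of the $\iota$-th atom to $\iota$ and the remaining ordinals to $0$. Every non-empty fibre of this function is an atom.

Suppose that $\eta$ is least such that the exceptions form a proper class $\DD$. For regular $\nu$, a $\nu$-good function becomes $(\nu+1)$-good when we replace it on $S_\nu$ by an index function. Hence $\eta$ is a limit ordinal. We may assume that every $\delta\in\DD$ is greater than $\eta$ and $\lambda$, and carries an $\eta'$-good function for each $\eta'<\eta$.

Apply Lemma \ref{lem:move} with $x=\eta$, arranging that unions of $\Theta(V_{\delta_0+\omega})$ many non-stationary subsets of $\delta_1$ are non-stationary. For $\xi<\delta_1$, let
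\[
u(\xi)=\seq{j(\sigma)(\xi)}{\sigma:\delta_0\to\lambda}\in V_{\delta_0+\omega}.
\]
Let $\nu<\eta$ be regular. There is a $(\nu+1)$-good function $\sigma$ on $\delta_0$. Then $j(\sigma)$ is $(j(\nu)+1)$-good, and hence $(\nu+1)$-good. It is constant on each fibre of $u$. So each set $S_\nu\cap u^{-1}\{z\}$ is non-stationary or an atom, and the union of the non-stationary ones is non-stationary.

We have thus defined a family of atoms for each regular $\nu<\eta$, uniformly in $\nu$. The union of the corresponding index functions, extended by $0$, is an $\eta$-good function on $\delta_1$. This contradicts $\delta_1\in\DD$.
\end{proof}

\section{Reflection and Atoms on Sequences}\label{sec:main}

Until \S\ref{sec:long}, fix a regular cardinal $\gamma$ and an ordinal $0<\alpha<\lambda$, and put $\rho=\max(\gamma,\alpha)$.

\subsection{Reflecting positive sets}
Let $\delta>\rho$ be regular and let $A\subseteq[\delta]^\alpha$. Suppose that $\xi<\delta$ has cofinality $\nu>\rho$. Take a strictly increasing, continuous and cofinal function $e:\nu\to\xi$, and define the \emph{trace} of $A$ at $\xi$ to be
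\[
r_A(\xi)=\big[\Set{s\in[\nu]^\alpha}{e\circ s\in A}\big]\in\BB_\nu .
\]
Any two such functions $e$ agree on a club in $\nu$. So $r_A(\xi)$ does not depend on $e$, and the function $r_A$ is defined without any choice. For each $\xi$, the map $A\mapsto r_A(\xi)$ is a Boolean homomorphism.

Suppose that $A$ is disjoint from $[C]^\alpha_\gamma$ and that $\xi$ is a limit point of the club $C$. Then $D=e^{-1}[C]$ is club in $\nu$, and composition with $e$ maps $[D]^\alpha_\gamma$ into $[C]^\alpha_\gamma$. Hence $r_A(\xi)=0$. So the trace of a null set vanishes on a club.

The converse holds with a bound on the cofinalities. Its proof adapts the usual argument for stationary reflection at $\sup j[\delta]$.

\begin{lemma}\label{lem:reflect}
There is an ordinal $\eta>\rho$ such that, for every regular $\delta>\eta$ and every positive $A\subseteq[\delta]^\alpha$, the set
\[
\Set{\xi<\delta}{\rho<\cof(\xi)<\eta\text{ and }r_A(\xi)\neq0}
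\]
is stationary.
\end{lemma}

\begin{proof}
Otherwise, for each $\eta>\rho$, let $h(\eta)$ be the least regular $\delta>\eta$ at which this fails. Lemma \ref{lem:move}, applied to the class of ordinals above $\rho$, gives an embedding $j$ and an ordinal $\eta>\rho$ such that $\crit(j)>\alpha$, $j(\gamma)=\gamma$ and $j(\eta)>h(\eta)$.

Put $\delta=h(\eta)$. Fix a positive $A\subseteq[\delta]^\alpha$ and a club $C\subseteq\delta$ such that $r_A$ vanishes at all elements of $C$ whose cofinality is strictly between $\rho$ and $\eta$. Since $j(\delta)$ is regular and greater than $\delta$, the ordinal $\xi=\sup j[\delta]$ is less than $j(\delta)$. It belongs to $j(C)$, and its cofinality is $\delta$, which lies strictly between $\rho$ and $j(\eta)$. By elementarity, $r_{j(A)}(\xi)=0$.

We compute this trace using the function $e:\delta\to\xi$ given by
\[
e(\beta)=\sup\Set{j(\beta')+1}{\beta'<\beta}.
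\]
By \eqref{eq:cont}, $e$ agrees with $j$ on $\delta\cap S_\gamma$. So for $s\in[\delta]^\alpha_\gamma$ we have $e\circ s=j(s)$, and $e\circ s\in j(A)$ if and only if $s\in A$. Hence $r_{j(A)}(\xi)=[A]\neq0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bound}
There is a set $W$ such that $\BB_\delta$ injects into $W$ for all sufficiently large regular $\delta$.
\end{lemma}

\begin{proof}
Let $\eta$ be given by Lemma \ref{lem:reflect}, and let $Y$ be the union of the algebras $\BB_\nu$ for regular $\nu$ with $\rho<\nu<\eta$. Let $W$ be the set of partial functions from $\eta\times\lambda$ to $Y$.

By Propositions \ref{prop:wo} and \ref{prop:good}, every sufficiently large regular $\delta>\eta$ carries an $\eta$-good function $\sigma$, and its non-stationary ideal is closed under unions of length $\Theta(Y)$ and of length $|\eta\times\lambda|$. Fix such $\delta$ and $\sigma$. Let $J$ be the set of pairs $\langle\nu,\iota\rangle$ such that $\nu$ is regular, $\rho<\nu<\eta$, and $T_{\nu,\iota}=S_\nu\cap\sigma^{-1}\{\iota\}$ is stationary.

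Let $A\subseteq[\delta]^\alpha$ and $\langle\nu,\iota\rangle\in J$. The fibres of $r_A$ partition the atom $T_{\nu,\iota}$, and this partition has order type less than $\Theta(Y)$. So $r_A$ takes a single value $R_A(\nu,\iota)$ on all but a non-stationary part of $T_{\nu,\iota}$. This defines $R_A:J\to Y$.

If $A\mathbin\triangle B$ is null, then $r_A$ and $r_B$ agree on a club, and so $R_A=R_B$. If $A\mathbin\triangle B$ is positive, then by Lemma \ref{lem:reflect} they differ on a stationary set of ordinals with cofinalities between $\rho$ and $\eta$. This set has stationary intersection with some $T_{\nu,\iota}$, and so $R_A\neq R_B$. Thus $[A]\mapsto R_A$ is an injection of $\BB_\delta$ into $W$.
\end{proof}

\subsection{The canonical partition}

\begin{theorem}\label{thm:partition}
For all sufficiently large regular $\delta$, there is an atomic partition of $[\delta]^\alpha$.
\end{theorem}

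\begin{proof}
Suppose that the exceptions form a proper class $\DD$. Let $W$ be given by Lemma \ref{lem:bound}, and let $t(\delta)$ be the set of subsets of $W$ that are in bijection with $\BB_\delta$. We may assume that $t$ is non-empty on $\DD$ and, by Lemma \ref{lem:pigeon}, constant there. Then the algebras $\BB_\delta$ for $\delta\in\DD$ all have the same cardinality.

Apply Lemma \ref{lem:move} with $x=\gamma$ and $\beta=\alpha$, arranging that the conclusion of Theorem \ref{thm:complete} holds at $\delta_1$ for $X=V_{\delta_0+\omega}$. Let $\delta_*=\min\DD$.

\begin{claim*}
Every element of $\BB_{\delta_1}$ has the form $[j(A)]$ for some $A\subseteq[\delta_0]^\alpha$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $b:\BB_{\delta_*}\to\BB_{\delta_0}$ be a bijection. Then $j(b)$ is a bijection from $\BB_{\delta_*}$ to $\BB_{\delta_1}$. By Lemma \ref{lem:fix}, $j$ fixes every $y\in\BB_{\delta_*}$, so $j(b)(y)=j(b(y))$. If $b(y)=[A]$, this is $[j(A)]$.
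\end{proof}

For $s\in[\delta_1]^\alpha$, let
\[
u(s)=\Set{A\subseteq[\delta_0]^\alpha}{s\in j(A)}\in V_{\delta_0+\omega}.
\]
By the choice of $\delta_1$, the union of the null fibres of $u$ is null. Each fibre is either contained in or disjoint from each set $j(A)$. By the claim, every subset of $[\delta_1]^\alpha$ differs from some $j(A)$ by a null set, so every positive fibre is an atom. The positive fibres therefore form an atomic partition, which contradicts $\delta_1\in\DD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\delta$ be a regular cardinal that satisfies the conclusions of Lemma \ref{lem:bound}, of Theorem \ref{thm:partition}, and of Theorem \ref{thm:complete} for the set $W\times X$. Let $Z$ be an atomic partition of $[\delta]^\alpha$. By adding the null remainder to one atom, we may assume that $\bigcup Z=[\delta]^\alpha$. Let $\tau(s)$ be the member of $Z$ that contains $s$.

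The map $T\mapsto[T]$ injects $Z$ into $\BB_\delta$. So (1) follows from Corollary \ref{cor:sat}, and $Z$ injects into $W$.

Let $f:[\delta]^\alpha\to X$. The union of the null fibres of $s\mapsto\langle\tau(s),f(s)\rangle$ is null, so it is disjoint from $[C]^\alpha_\gamma$ for some club $C$. If $s,t\in[C]^\alpha_\gamma$ had $\tau(s)=\tau(t)$ and $f(s)\neq f(t)$, their fibres would be disjoint positive subsets of one atom. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\gamma=\alpha=\omega$ and $X=2$, and let $\delta$ and $\tau$ be as in the preceding proof. Let $A$ be positive, with characteristic function $f$. Since the union of the null fibres of $s\mapsto\langle\tau(s),f(s)\rangle$ is null, some fibre contained in $A$ is positive. It is a positive subset of an atom, and hence an atom.
\end{proof}

\subsection{Long exponents}\label{sec:long}
When $\alpha\geq\crit(j)$, a sequence of fixed points of $j$ need not be fixed. It can still be recovered from its image and $j\restriction\alpha$, and this is enough for a bound on well-ordered families of disjoint positive sets.

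\begin{proof}[Proof of Theorem \ref{thmC}]
Using Proposition \ref{prop:regular}, let $\vec\nu=\seq{\nu_\iota}{\iota<\lambda}$ enumerate the first $\lambda$ regular cardinals above $\Theta([\alpha]^\alpha)$, and let $\vartheta$ be their supremum. By Proposition \ref{prop:wo}, for large $\delta$ the union of the null fibres of any $f:[\delta]^\alpha\to\mu$ is null. So it is enough to show that, for regular $\delta>\max(\gamma,\alpha)$, there is no $f:[\delta]^\alpha\to\vartheta$ such that $f^{-1}\{\xi\}$ is positive for all $\xi<\vartheta$.

Suppose that $f$ is such a function. By Lemma \ref{lem:OD}, there is an embedding $j$ with critical point $\kappa<\lambda$ that fixes $\alpha$, $\gamma$, $\delta$ and $\vec\nu$. Put $\nu=\nu_\kappa$. Since $j(\nu)$ is regular and greater than $\nu$, the ordinal $\xi=\sup j[\nu]$ is less than $j(\nu)$.

By elementarity, $j(f)^{-1}\{\xi\}$ is positive, so it contains some $s\in[C_j]^\alpha_\gamma$. Let $e=j\restriction\alpha\in[\alpha]^\alpha$. By Lemma \ref{lem:fix}, $j(s)\circ e=j\circ s=s$. Define $g:[\alpha]^\alpha\to\vartheta$ by $g(k)=f(s\circ k)$. Then
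\[
j(g)(e)=j(f)(j(s)\circ e)=j(f)(s)=\xi .
\]
On the other hand, $\ran(g)$ has order type less than $\nu$, so $\ran(g)\cap\nu\subseteq\beta$ for some $\beta<\nu$. Hence $\xi\in\ran(j(g))\cap j(\nu)\subseteq j(\beta)$. This is impossible, because $j(\beta)<\xi$.
\end{proof}

\subsection{Concluding remarks}

\subsubsection{}\label{rem:Cohen}
The function $\tau$ cannot be omitted from Theorem \ref{thmB}. Let $c$ be a Cohen real over $V$. Our embeddings fix the Cohen poset pointwise and therefore lift, so $\lambda$ is rank-Berkeley in $V[c]$.

In $V[c]$, an unbounded subset $C$ of an uncountable regular cardinal $\delta$ is a countable union of ground model sets. So $[C]^\omega$ contains some $s\in V$. It also contains the subsequence of $s$ selected by $c$, which is not in $V$. Thus, in $V[c]$, the relation $\delta\to(\delta)^\omega$ fails for every uncountable regular $\delta$, and $F_\delta$ is not an ultrafilter.

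\subsubsection{}
The phrase ``sufficiently large'' can be made explicit. For given $\lambda$, $\alpha$, $\gamma$ and $X$, the assertion that the exceptions to Theorem \ref{thmB} are bounded is $\Sigma_3$. Hence, if $\kappa>\lambda$ and $V_\kappa\prec_{\Sigma_3}V$, then the theorem holds at every regular $\delta\geq\kappa$, for all $0<\alpha<\lambda$, all regular $\gamma<\kappa$ and all $X\in V_\kappa$.

\subsubsection{}
We do not know whether a single rank-Berkeley cardinal $\lambda$ gives atomicity for exponents $\alpha\geq\lambda$. The proofs of Theorems \ref{thm:complete} and \ref{thm:partition} use that almost all sequences are fixed by the embedding, and for such exponents we have only Theorem \ref{thmC}.

\end{document}
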